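\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}[lemma]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\t}{\,|\,}
\newcommand{\claim}[2]{\medskip\noindent{\bf CLAIM #1:} {\it #2}\smallskip}

\begin{document}

\title{A short proof that Property B is multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{1}

A minimal zero-sum sequence over $C_n\oplus C_n$ has at most $2n-1$ terms. If each one with exactly $2n-1$ terms repeats some element $n-1$ times, the group is said to have Property {\bf B}. This note gives a short proof of the following results.

\medskip
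{\bf Theorem.} {\it Let $m,n\ge 3$. If Property {\bf B} holds for $C_m\oplus C_m$ and for $C_n\oplus C_n$, then it holds for $C_{mn}\oplus C_{mn}$.}

\medskip
{\bf Corollary.} {\it Let $N\ge2$. If Property {\bf B} holds for $C_p\oplus C_p$ for all primes $p\t N$, then it holds for $C_N\oplus C_N$.}

\medskip
The Corollary, and the Theorem for odd $m,n$ with $mn>9$, are due to Gao, Geroldinger and Grynkiewicz \cite{GGG}. Grynkiewicz \cite{Gr} later supplied a missing case and shortened the first part of their argument. The prime case was settled by Reiher \cite{Re} and is not used here. The whole characterization is also presented in \cite[Chapter 4]{GGZ}. We have not had access to that book, so our comparison is with \cite{GGG,Gr}.

Let $S$ be a minimal zero-sum sequence of length $2mn-1$. The proof in \cite{GGG,Gr} first classifies the image of $S$ in $C_n\oplus C_n$, using Property {\bf C}. It then lifts this structure through a long case analysis and finishes with an addition theorem conjectured by Hamidoune. We keep the framework of \cite{GGG}: the sequence is cut into one long block and $2m-2$ short ones, and terms are exchanged between blocks. But we need no classification of the image, no Property {\bf C} and no addition theorem. The proof of the Theorem quotes only the classical facts in Lemma \ref{classical}.

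The saving comes from studying one short block at a time, together with the long block, modulo a subgroup chosen so that exchanges do not alter block sums. Either the short block has a very restricted image, and we call it tame, or the two blocks already have the shape expected of $S$ (Proposition \ref{pair}). One block of the second kind imposes that shape on all of $S$. If all short blocks are tame, their images involve at most three elements, and a few exchanges finish the proof.

Proposition \ref{pair} is related to Schmid's theorem on $C_n\oplus C_{mn}$ \cite[Theorem 3.2]{Sc}. The form \eqref{rho} appears there, and the opening step and CASE 1 of our proof parallel his arguments. Schmid also starts from a classification of the image; CASE 2 is what allows us to do without one.

Section \ref{2} sets up the notation, and Section \ref{3} proves one lemma for each of the two factors. Section \ref{4} treats a pair of blocks. The Theorem and the Corollary are proved in Sections \ref{5} and \ref{6}.

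\section{Preliminaries}\label{2}

We write $[a,b]$ for the set of integers from $a$ to $b$. Sequences over an abelian group are finite, unordered and written multiplicatively, as in \cite{GHK}. The length and sum of $S$ are $|S|$ and $\sigma(S)$, and $X\t S$ means that $X$ is a subsequence. Repeated terms are regarded as distinguishable. A nonempty sequence is a {\it minimal zero-sum sequence} if its sum is zero and no proper nonempty subsequence has sum zero.

\begin{lemma}\label{classical}
Let $k\ge2$.
\begin{enumerate}
\item A minimal zero-sum sequence over $C_k\oplus C_k$ has length at most $2k-1$.
\item Any $3k-2$ terms from $C_k\oplus C_k$ contain a zero-sum subsequence with length in $[1,k]$.
\item A sequence of length $k-1$ over $C_k$ without nonempty zero-sum subsequences equals $g^{k-1}$ for a generator $g$. Hence a minimal zero-sum sequence of length $k$ over $C_k$ equals $g^k$ for a generator $g$.
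\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Theorems 5.8.3 and 5.1.10]{GHK}.
\end{proof}

A minimal zero-sum sequence of length $2k-1$ over $C_k\oplus C_k$ will be called {\it extremal}, and an element occurring in it $k-1$ times will be called a {\it pivot}. The next two lemmas are well known (see \cite{GG} and \cite[Section 5.8]{GHK}); we include their proofs.

\begin{lemma}\label{line}
Let $k\ge3$, and let $U=e^{k-1}L$ be extremal over $C_k\oplus C_k$. Then $\sigma(L)=e$, and the terms of $L$ lie in one coset $e'+\la e\ra$, where $(e,e')$ is a basis. We call this coset the {\rm line} of $e$. If $U$ has a second pivot $e'$, then $U=e^{k-1}e'^{\,k-1}(e+e')$.
\end{lemma}

\begin{proof}
Clearly $\ord(e)=k$ and $\sigma(L)=e$. A subsequence of $L$ with sum in $\la e\ra$ can be completed to a zero-sum by copies of $e$. So $L$ is a minimal zero-sum sequence modulo $\la e\ra$, and Lemma \ref{classical}.3 applies. The last assertion follows from $\sigma(U)=0$.
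\end{proof}

\begin{lemma}\label{blocks}
Let $S$ be extremal over $G=C_{mn}\oplus C_{mn}$, where $m,n\ge2$. Call a nonempty subsequence of $S$ a {\rm block} if its sum lies in $nG$. Then every block has length at least $n$, and every term of $S$ has order $mn$.
\end{lemma}

\begin{proof}
Note that $nG\cong C_m\oplus C_m$ and $G/nG\cong C_n\oplus C_n$. Suppose some block has length less than $n$. By Lemma \ref{classical}.2, we can successively remove $2m-3$ blocks of length at most $n$ from its complement. What remains is a block of length at least $2n$, which splits into two blocks by Lemma \ref{classical}.1. The sums of these $2m$ blocks form a minimal zero-sum sequence over $nG$, contrary to Lemma \ref{classical}.1.

Applying this with a prime $p\t mn$ in place of $n$, we see that no term lies in $pG$. Hence all terms have order $mn$.
\end{proof}

\section{Preparatory Results}\label{3}

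The first lemma condenses what we need of the perturbation lemmas in \cite[Section 3]{GGG}. Its last assertion is a version of the coset property studied by van Emde Boas \cite{vEB}.

\begin{lemma}\label{perturb}
Let $m\ge3$, and suppose $K=C_m\oplus C_m$ has Property {\bf B}. Let $U=Vpq$ be extremal over $K$, with $p,q\in K$, and let $Q$ be the set of all $p'\in K$ such that $Vp'(p+q-p')$ is extremal.
\begin{enumerate}
\item If $f^{m-1}\t V$ for some $f$, then $Q$ is contained in the line of $f$.
\item Otherwise $Q=\{p,q\}$, and either $p=q$ or $(p,q)$ is a basis.
\end{enumerate}
In both cases there is a subgroup $D$ of order $m$ such that $Q\subset p+D$ and $p$ generates $K/D$.
\end{lemma}

\begin{proof}
1. Since $V$ has $m-2\ge1$ terms other than $f$, it determines the line of $f$. Apply Lemma \ref{line} and take $D=\la f\ra$.

\smallskip
2. Let $U'=Vp'q'$ be extremal. We may assume that $p$ is a pivot of $U$ and $p'$ is a pivot of $U'$. If $p=p'$, then $q=q'$. So let $p\ne p'$.

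The element $p$ occurs in $V$. Indeed, otherwise $m=3$ and $V$ consists of three distinct elements of the line of $p$, whose sum is $0$ rather than $p$. Likewise $p'$ occurs in $V$. Hence $(p,p')$ is a basis, and
\[
q\in\{p\}\cup(p'+\la p\ra),\qquad q'\in\{p'\}\cup(p+\la p'\ra),\qquad p+q=p'+q'.
\]
Here $q=p$ would give $q'=2p-p'$, which is not allowed. Similarly $q'\ne p'$. Comparing coordinates now gives $q=p'$ and $q'=p$. Thus $Q=\{p,q\}$.

If $q\ne p$, then $(p,q)$ is a basis by Lemma \ref{line}, and we take $D=\la q-p\ra$. If $q=p$, we take any complement of $\la p\ra$.
\end{proof}

\begin{definition}
Let $T$ be extremal over $C_n\oplus C_n$. A {\it $c$-partition} of $T$ is a factorization into $n$ nonempty parts, each with sum $c$. If one exists, then $c$ is called {\it admissible}.
\end{definition}

\begin{lemma}\label{adm}
Let $n\ge3$, and let $T=e^{n-1}L$ be extremal over $C_n\oplus C_n$.
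\begin{enumerate}
\item Every $c$-partition has a part of length one. In particular, admissible elements occur in $T$.
\item The pivot $e$ is admissible, and the only $e$-partition consists of $L$ and $n-1$ single terms. If $e'$ is a second pivot, then $e+e'$ is admissible.
\item If $c$ is not a pivot, then no part of a $c$-partition contains $e^{n-1}$.
\item At most one admissible element is not a pivot.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 holds because $|T|<2n$. Each part of an $e$-partition contains all or none of $L$. With a second pivot $e'$, we have $T=(ee')^{n-1}(e+e')$. This gives 2.

If $c$ is on the line of $e$, then each part of a $c$-partition contains exactly one term of $L$. So such a $c$ is admissible if and only if
\begin{equation}\label{rho}
L=\prod_{i=1}^n(c-\rho_ie)\quad\text{with integers }\rho_i\ge0\text{ and }\sum_{i=1}^n\rho_i=n-1;
\end{equation}
here $\rho_i$ counts the copies of $e$ in the $i$th part. If some $\rho_i$ equals $n-1$, then the others vanish and $c$ is a pivot. This gives 3.

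Let $c'\ne c$ be another admissible element of the line, with coefficients $\rho_i'$. The $n$ numbers $\rho_i+\rho'_i$ are positive and add up to $2n-2$. By symmetry we may therefore assume $(\rho_1,\rho_1')=(1,0)$, so that $c'=c-e$. Choose $j$ with $\rho_j=0$. Then $\rho'_j=n-1$, and $c'$ is a pivot. This gives 4.
\end{proof}

\section{On the Structure of a Pair of Blocks}\label{4}

In this section and the next, $m$ and $n$ satisfy the hypotheses of the Theorem, $N=mn$, and $S$ is extremal over $G=C_N\oplus C_N$. Let $K=nG$, and let $\varphi\colon G\to G/K$ be the canonical map. The {\it class} of a subsequence $X$, and in particular of a term, is $\varphi(\sigma(X))$.

A {\it decomposition} is a factorization $S=W_0W_1\cdots W_{2m-2}$ into a {\it long} block $W_0$ of length $2n-1$ and $2m-2$ {\it short} blocks of length $n$. Decompositions exist by Lemmas \ref{classical}.2 and \ref{blocks}. By Lemma \ref{blocks}, every $\varphi(W_i)$ is a minimal zero-sum sequence. In particular, $\varphi(W_0)$ is extremal and has a pivot. Pivots, lines and admissible elements in $G/K$ always refer to $\varphi(W_0)$. We note that
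\begin{equation}\label{multiple}
\text{if $e$ is a pivot and a term of a short block has class in $\la e\ra$, then its class is $e$.}
\end{equation}
Indeed, a term of class $re$, with $r\in[1,n]$, forms a block with $n-r$ terms of class $e$ from $W_0$, and so $r=1$.

For any factorization of $S$ into $2m-1$ blocks, the block sums form an extremal sequence over $K$. Let $W$ be a short block, and apply Lemma \ref{perturb} with $p=\sigma(W)$ and $q=\sigma(W_0)$. If nonempty subsequences $X\t W_0$ and $Y\t W$ have the same class, then exchanging them gives two blocks again, so $\sigma(W)+\sigma(X)-\sigma(Y)\in Q$. We obtain a subgroup $D\subset K$ of order $m$, depending on $W$, such that $\sigma(W_0)$ generates $K/D$ and
\begin{equation}\label{exchange}
\sigma(X)\equiv\sigma(Y)\bmod D\quad\text{for all nonempty $X\t W_0$ and $Y\t W$ of the same class.}
\end{equation}

\begin{definition}
A short block $W$ is {\it tame of type $c$} if $\varphi(W)=c^n$ with $c$ admissible. If it is not tame, it is {\it wild}.
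\end{definition}

\begin{proposition}\label{pair}
Let $W$ be a wild block. Then there is a pivot $e$ with the following property. Write $W_0=AL$ with $\varphi(A)=e^{n-1}$. All terms of $A$ generate the same subgroup $M\cong C_N$ of $G$, and all terms of $LW$ lie in one coset of $M$, which generates $G/M$.
\end{proposition}

\begin{proof}
Let $D$ be as in \eqref{exchange}. It suffices to find a pivot for which
\begin{equation}\label{goal}
A=a^{n-1},\quad na=0,\quad\text{and $LW$ lies in a coset $u+\la a\ra$}\qquad\text{in } G/D.
\end{equation}
Indeed, each term $a$ of $A$ has order $N$ in $G$, so \eqref{goal} forces $D=\la na\ra$. Hence $A$ lies in $\la a\ra$ and $LW$ lies in a coset $u+\la a\ra$ in $G$ itself. The subgroup $\la a,u\ra$ maps onto $G/K$ and contains $D+\la\sigma(W_0)\ra=K$, so it equals $G$.

From now on we regard all terms as elements of $G/D$. Their classes remain defined. Start with any pivot $e$, with line $e'+\la e\ra$ and factorization $W_0=AL$. For nonempty $Y\t W$, define $d(Y)\in[1,n]$ by $\varphi(\sigma(Y))\in d(Y)e'+\la e\ra$. For each $Z\t L$ of length $d(Y)$, define $r(Y,Z)\in[0,n-1]$ by $\varphi(\sigma(Y))=\varphi(\sigma(Z))+r(Y,Z)e$. By \eqref{exchange},
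\[
\sigma(Y)=\sigma(Z)+\sigma(R)\quad\text{for every $R\t A$ of length $r(Y,Z)$.}
\]

We first show that $A$ is constant. Suppose not. Then $r(Y,Z)\in\{0,n-1\}$ for all $Y$ and $Z$. Let $y$ be a term of $W$. Its class is not $e$, as otherwise $y$ would equal every term of $A$ by \eqref{exchange}. So $d(y)<n$ by \eqref{multiple}. All sums of $d(y)$ terms of $\varphi(L)$ lie in $\{\varphi(y),\varphi(y)+e\}$. Three distinct terms would give three distinct sums, so $\varphi(L)$ takes at most two values, and they differ by $\pm e$. Since its sum is $e$, we get $\varphi(L)=c^{n-1}(c+e)$ for some $c$. Thus $c$ is a pivot and
\[
\{d(y)c,\ d(y)c+e\}=\{\varphi(y),\ \varphi(y)+e\}.
\]
As $2e\ne0$, this gives $\varphi(y)=d(y)c$, and then $\varphi(y)=c$ by \eqref{multiple}. Since $y$ was arbitrary, $W$ is tame, a contradiction.

Hence $A=a^{n-1}$, where $n\t\ord(a)$, and
\begin{equation}\label{basic}
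\sigma(Y)=\sigma(Z)+r(Y,Z)a\quad\text{for all nonempty $Y\t W$ and all $Z\t L$ with $|Z|=d(Y)$.}
\end{equation}

\medskip
\noindent CASE 1: \ $d(y)=1$ for every term $y$ of $W$.

By \eqref{basic}, $LW$ lies in a coset of $\la a\ra$. So \eqref{goal} holds unless $\ord(a)\ge2n$, which we now assume. Write $W=y_1\cdots y_n$ and $L=l_1\cdots l_n$, and let $r_i=r(y_i,l_i)$. For every $j$, \eqref{basic} shows that $(r_1+\dots+r_j)a\in\{0,a,\dots,(n-1)a\}$. By induction on $j$, we get $r_1+\dots+r_j\le n-1$. Since $\sigma(W)-\sigma(L)$ has class $-e$, it follows that $r_1+\dots+r_n=n-1$.

In particular some $r_i$ vanishes, so an element $u$ occurs in both $W$ and $L$. By \eqref{basic} we may write $l_i=u-\rho_ia$ and $y_i=u+\rho_i'a$ with $\rho_i,\rho_i'\in[0,n-1]$. Then $\rho_i+\rho_i'=r_i$, because $\ord(a)\ge2n$. As $W$ is a block, $n$ divides $\sum\rho_i'$. Therefore all $\rho_i'$ vanish and $\sum\rho_i=n-1$. By \eqref{rho}, $W$ is tame, a contradiction.

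\medskip
\noindent CASE 2: \ $d(y)>1$ for some term $y$ of $W$.

The sum of the $d(y)$ is divisible by $n$. If all of them were in $\{1,n\}$, they would all equal $n$, and $W$ would be tame by \eqref{multiple}. So some term $y_0$ has $d_0=d(y_0)\in[2,n-1]$.

The sum of the $d(y)$ exceeds $d(W)=n$. Hence there are disjoint nonempty $Y_1,Y_2\t W$ with $d(Y_1)+d(Y_2)=d(Y_1Y_2)+n$. Cover $L$ by subsequences $Z_1,Z_2$ of lengths $d(Y_1),d(Y_2)$. Their common part has length $d(Y_1Y_2)$, and three applications of \eqref{basic} give $\sigma(L)=sa$ with $s\in[2-2n,n-1]$. Taking classes shows $s\in\{1,1-n\}$. Since $\sigma(W_0)=(s+n-1)a$ has order $m$, we conclude that
\[
\sigma(L)=a\qquad\text{and}\qquad\ord(a)=N\ge3n.
\]

By \eqref{basic} for $Y=y_0$, any two terms of $L$ differ by $ka$ for some $k$ with $|k|<n$. Thus $L=\prod_{i=1}^n(b+x_ia)$, where $b$ is a term of $L$ and $|x_i|<n$. As $N\ge3n$, we also have $|x_i-x_j|<n$ for all $i,j$. Taking classes gives $\sum x_i\equiv1\bmod n$. After shifting all $x_i$ by one integer and adjusting $b$, we may assume $\sum x_i=1$. Then $\sigma(L)=a$ gives $nb=0$.

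Let $x(Z)$ denote the sum of the $x_i$ belonging to $Z\t L$. Now \eqref{basic} reads
\begin{equation}\label{t}
\sigma(Y)=d(Y)b+t(Y)a,\qquad\text{where}\quad t(Y)=x(Z)+r(Y,Z).
\end{equation}
The integer $t(Y)$ does not depend on $Z$: it is determined modulo $N$, and replacing one term of $Z$ changes it by less than $2n$. The average of $x(Z)$ over all $Z$ of length $d(Y)$ is $d(Y)/n$. So some $Z$ has $x(Z)\ge1$ and some has $x(Z)\le1$, whence $t(Y)\in[1,n]$. By \eqref{t} and $nb=0$, the function $t$ is additive modulo $N$ on disjoint subsequences. In view of its range, it is additive. Since $t(W)\le n$, every term $y$ of $W$ has $t(y)=1$. Thus $W$ lies in $a+\la b\ra$.

Order the $x_i$ decreasingly. Then $x_1\ge1$ and $x_1+\dots+x_{d_0}\le t(y_0)=1$. Since $d_0\ge2$, this forces $x_{d_0}\le0$. The numbers $x_{d_0+1},\dots,x_n$ are therefore nonpositive with nonnegative sum, and so $x_n=0$. It follows that $L=(a+b)b^{n-1}$. Hence $\varphi(b)$ is a pivot, and \eqref{goal} holds for this pivot, with $b$ in place of $a$.
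\end{proof}

\section{Proof of the Theorem}\label{5}

Assume, for a contradiction, that $S$ has no term of multiplicity $N-1$. We prove a lemma and three claims, and then produce such a term.

\begin{lemma}\label{rigid}
Suppose that $m-1$ short blocks of a decomposition have the same sum $f$. Call them the {\rm $f$-blocks}, and call the other $m-1$ short blocks the {\rm line blocks}. Let $P$ be the product of $W_0$ and the line blocks, and let $y$ be a term of an $f$-block.
\begin{enumerate}
\item Each line block $W$ has $\sigma(W)\notin\la f\ra$ and satisfies \eqref{exchange} with $D=\la f\ra$.
\item If $X\t P$ and $\sigma(X)\equiv y\bmod\la f\ra$, then $\sigma(X)=y$.
\item If $X\t W_0$ has the class of $y$, then there is a $j\in[0,m-1]$ such that the product of $X$ and any $j$ line blocks has sum $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from Lemmas \ref{line} and \ref{perturb}.1. If 2 fails, then replacing $y$ by $X$ in its $f$-block gives a sequence with sum $kf$, where $k\in[2,m]$. Adding $m-k$ other $f$-blocks yields a nonempty zero-sum subsequence of $S$ that omits $y$, which is impossible. Item 3 follows from 2, since the sums of the line blocks all represent the same generator of $K/\la f\ra$.
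\end{proof}

\claim{A}{In every decomposition, all short blocks are tame.}

\begin{proof}
Suppose $W$ is wild. Take $e$, $A$, $L$ and $M$ from Proposition \ref{pair}, and let $u+M$ be the coset containing $LW$. Then $e$ is the only pivot whose line contains $\varphi(W)$, because the lines of two pivots $e,e'$ meet only in the admissible element $e+e'$. We call $e$ the pivot belonging to $W$.

It suffices to show that every term of $S$ lies in $M\cup(u+M)$. For then the number of terms in $u+M$ is a positive multiple of $N$, hence equals $N$, and the other $N-1$ terms are equal by Lemma \ref{classical}.3. So let $y$ be a term of another short block $W'$.

If some term of $W_0$ has the class of $y$, exchange it with $y$. Neither $W$ nor $\varphi(W_0)$ changes, so $W$ is still wild, with the same pivot. The new long block retains a term of $A$, since $n\ge3$. Thus Proposition \ref{pair} gives $y\in M\cup(u+M)$.

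Otherwise $W'$ is wild, by Lemma \ref{adm}.1. If the pivot belonging to $W'$ is $e$, then $y$ lies in the coset of $M$ containing $L$, as desired. It remains to exclude that it is a second pivot $e'$. In that case
\[
\varphi(L)=e'^{\,n-1}(e'+e)\quad\text{and}\quad\varphi(y)=e+ke'\ \text{ with } k\in[2,n-1].
\]
Some term $x$ of $W$ has class outside $\{e',e'+e\}$, since otherwise the zero-sum sequence $\varphi(W)$ would be constant and $W$ would be tame. By Lemmas \ref{classical}.2 and \ref{blocks}, $W_0Wx^{-1}$ contains a block of length $n$. Its complement $W_0^*$ in $W_0W$ contains $x$ and is the long block of a new decomposition, in which $W'$ is still a short block. The number of terms of $\varphi(W_0^*)$ in $e'+\la e\ra$ is a positive multiple of $n$. So $\varphi(W_0^*)=e^{n-1}L^*$ with $L^*\t\varphi(LW)$.

Since $\varphi(y)\notin\{e\}\cup(e'+\la e\ra)$, the block $W'$ is wild in the new decomposition, and the pivot $c$ belonging to it differs from $e$. Hence $L^*=c^{n-1}(c+e)$ and $ke'\in\la c\ra$. The latter rules out $c=e'\pm e$, and the presence of $x$ rules out $c=e'$. Thus $L^*$ and $\varphi(L)$ have no element in common, so $L^*=\varphi(W)$. This contradicts $\sigma(L^*)=e\ne0$.
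\end{proof}

By a $c$-partition of $W_0$ we mean a factorization whose image is a $c$-partition of $\varphi(W_0)$.

\claim{B}{In any decomposition, let $W=y_1\cdots y_n$ be a short block of type $c$, and let $W_0=X_1\cdots X_n$ be a $c$-partition. Then at least $2n-1$ of the $2n$ elements $y_1,\dots,y_n,\sigma(X_1),\dots,\sigma(X_n)$ are equal.}

\begin{proof}
Join $X_i$ to $y_j$ whenever $\sigma(X_i)\ne y_j$. If this bipartite graph has no two disjoint edges, then one vertex meets all edges, and the claim follows. So suppose, after renumbering, that $\delta_i=\sigma(X_i)-y_i\ne0$ for $i=1,2$.

By exchanges with $W_0$, we can alter $\sigma(W)$ by each of $0$, $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$. In the situation of Lemma \ref{perturb}.2, the element $\delta_1=\delta_2=\sigma(W_0)-\sigma(W)$ would have order $m\ge3$, giving three distinct elements of $Q$. This is impossible. Hence $m-1$ other short blocks have the same sum $f$. So Lemma \ref{rigid} applies, $W$ is a line block, and $\delta_1,\delta_2\in\la f\ra$.

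Let $y$ be a term of an $f$-block, and let $v$ be a term of $W_0$ of the same class. If $v\ne y$, then by Lemma \ref{rigid}.3 the product of $v$ and some line blocks, including $W$, has sum $y$. Choose $i\in\{1,2\}$ such that $X_i$ avoids $v$. Replacing $y_i$ by $X_i$ in this product contradicts Lemma \ref{rigid}.2. Hence $v=y$.

So every $f$-block has the form $g^n$, where $ng=f$ and all terms of $W_0$ of class $\varphi(g)$ equal $g$. Its type is not $c$, since otherwise $\sigma(W)\equiv ng\equiv0\bmod\la f\ra$, contrary to Lemma \ref{rigid}.1.

Suppose $\varphi(g)$ is not a pivot. Then $c$ is a pivot by Lemma \ref{adm}.4. Let $A$ consist of the terms of $W_0$ of class $c$. The terms of $AW$ are all congruent modulo $\la f\ra$. They are not all equal, because $X_1$ or $X_2$ is a single term of $A$ by Lemma \ref{adm}.2. By Lemma \ref{adm}.3, some part of a $\varphi(g)$-partition contains some but not all terms of $A$. Extend this part by line blocks to a sequence $X\t P$ with sum $g$. Then $AW$ has two unequal terms, one inside $X$ and one outside. Exchanging them contradicts Lemma \ref{rigid}.2.

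Thus the type of every $f$-block is a pivot. If two $f$-blocks $a^n$ and $b^n$ had different types, then $c=\varphi(a+b)$ by Lemmas \ref{line} and \ref{adm}.1. This would give $\sigma(W)\equiv n(a+b)\equiv0\bmod\la f\ra$, again contrary to Lemma \ref{rigid}.1. So all $f$-blocks equal the same $g^n$, and $g^{n-1}\t W_0$. Hence $g^{N-1}\t S$, contrary to our assumption.
\end{proof}

\claim{C}{There is a decomposition in which all short blocks are constant, short blocks of the same type are equal, and some pivot is the type of exactly $m-1$ short blocks.}

\begin{proof}
If a short block is not constant, then by CLAIM B it has the form $g^{n-1}y$, and all parts of a $\varphi(g)$-partition have sum $g$. One of these parts is a single term, which we exchange with $y$. Doing this for each short block in turn makes them all constant.

For a short block $g^n$, CLAIM B says that at least $n-1$ parts of any $\varphi(g)$-partition have sum $g$. As $n\ge3$, short blocks of the same type are equal. Each type occurs at most $m-1$ times, since $g^N$ has sum zero. If only two types occur, then each occurs $m-1$ times, and one of them is a pivot by Lemma \ref{adm}.4.

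Otherwise the types are two pivots $e,e'$ and their sum. Let the corresponding blocks be $a^n$, $b^n$ and $g^n$. By CLAIM B, at most one term of $W_0$ of class $e$ differs from $a$, and similarly for $e'$ and $b$. Exchanging these exceptional terms with terms of $a^n$ and $b^n$ gives a decomposition that retains the block $g^n$ and whose long block contains $a^{n-1}b^{n-1}$. That long block has an $(e+e')$-partition with $n-1\ge2$ parts equal to $ab$. So CLAIM B gives $g=a+b$.

Return to the decomposition with constant short blocks, and let $f$ be a pivot of its sequence of block sums. Each of $na$, $nb$ and $na+nb$ equals $f$ or lies on the line of $f$. As $m\ge3$, exactly one of $na$ and $nb$ equals $f$, say $na=f$. If there are $m-1$ blocks $a^n$, we are done. If not, then $\sigma(W_0)=f$, and the $m$ sums on the line come from $k$ blocks $(a+b)^n$ and $m-k$ blocks $b^n$, where $k\in[1,m-1]$. Their total is $kf$, and it equals $f$ by Lemma \ref{line}. So $k=1$, and there are $m-1$ blocks $b^n$.
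\end{proof}

\medskip
\noindent{\it Conclusion of the proof.}
Take the decomposition from CLAIM C. It has $m-1$ blocks $a^n$ whose type $e$ is a pivot, so Lemma \ref{rigid} applies with $f=na$. Let $A$ consist of the terms of $W_0$ of class $e$. Since $a^{N-1}\nmid S$, CLAIM B gives $A=a^{n-2}v$ with $v\ne a$. By Lemma \ref{rigid}.2,
\begin{equation}\label{last}
v\not\equiv a\bmod\la f\ra.
\end{equation}

Suppose the type $c$ of some line block is not a pivot. Let $X$ be the part containing $v$ in a $c$-partition of $W_0$. By Lemma \ref{adm}.3, $X$ omits a term $a$ of $A$. Both $X$ and $Xv^{-1}a$ have class $c$, so by Lemma \ref{rigid}.1 their sums are congruent modulo $\la f\ra$. This contradicts \eqref{last}.

Hence all $m-1$ line blocks equal $b^n$, where $\varphi(b)$ is the second pivot. By Lemma \ref{rigid}.3, we have $\sigma(vb^{jn})=a$ for some $j\in[1,m-1]$. Let $v'$ be any of the $n-1$ terms of $W_0$ of class $\varphi(b)$. Then $v'\equiv b\bmod\la f\ra$ by Lemma \ref{rigid}.1, and Lemma \ref{rigid}.2 applied to $vv'b^{jn-1}$ gives $v'=b$. Thus $b^{N-1}\t S$. This contradiction proves the Theorem.\qed

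\section{Proof of the Corollary}\label{6}

For odd $N$, apply the Theorem repeatedly. For even $N$ we argue as in \cite{GGG}. Property {\bf B} is known for $N\le6$ by \cite[Proposition 4.2]{GG} and for $N\in\{8,10\}$ by \cite{BHS}. For $k\ge6$, it passes from $C_k\oplus C_k$ to $C_{2k}\oplus C_{2k}$ by \cite[Theorem 8.1]{GG}. Induction on $N$ covers the remaining even values.\qed

\end{document}
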